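# Classifying $A_\infty$-deformations of the exterior algebra without a filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith classified superfiltered $A_\infty$-deformations of an exterior algebra, up to filtered isomorphism, by their disc potentials. We remove the filtration from this theorem. On objects it can be removed over every commutative ring. On isomorphisms it can be removed, in all ranks, if and only if $2$ is invertible. As a consequence, Efimov's characteristic-zero reconstruction theorem for Landau–Ginzburg potentials holds over every $\mathbb Z[1/2]$-algebra and is false in characteristic $2$.

## 1. Introduction

### 1.1 Conventions

Let $k$ be a nonzero commutative ring and $V$ a free module with basis $v_1,\dots,v_n$. Put
$$\Lambda=\Lambda V,\qquad R=k[[x_1,\dots,x_n]],\qquad \mathfrak m=(x_1,\dots,x_n),\qquad v(x)=\sum x_iv_i .$$
For $d\in\{0,1,\dots,\infty\}$, write $W\sim_dW'$ if $W'=W\circ\varphi$ for an invertible change of variables $\varphi\equiv\mathrm{id}\bmod\mathfrak m^{d+1}$. Here $\mathfrak m^\infty=0$.

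All $A_\infty$-algebras and morphisms are $\mathbb Z/2$-graded and strictly unital, with the signs of [Se1, Sm]. In particular, the differential is $(-1)^{|a|}\mu^1(a)$ and the product is $a_2a_1=(-1)^{|a_1|}\mu^2(a_2,a_1)$. Brackets of algebra elements are graded commutators.

For odd $b\in A[[x]]$ without constant term and a morphism $F$ out of $A$, put
$$\mu(b)=\sum_j\mu^j(b,\dots,b),\qquad F_*b=\sum_jF^j(b,\dots,b).$$
The morphism equations and strict unitality give
$$\mu(b)=W\cdot1\quad\Longrightarrow\quad\mu(F_*b)=W\cdot 1. \tag{1}$$

### 1.2 Previous results

A *superfiltered deformation* of $\Lambda$ is a minimal $A_\infty$-structure on $\Lambda$ in which each $\mu^j$ differs from the standard operation by terms of $\mathbb Z$-degree less than $2-j$. It satisfies $\mu(v(x))=W\cdot1$ for some $W\in\mathfrak m^2$, called its *potential*. A *$d$-equivalence* is an isomorphism $F$ such that each $F^j$ has degree at most $1-j$, and its degree $1-j$ part agrees with that of the identity morphism for $j\le d$.

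**Smith's theorem** [Sm, Theorems 1 and 2]. *Over any $k$, the potential gives a bijection from superfiltered deformations modulo $d$-equivalence to $\mathfrak m^2/\!\sim_d$. Each $W\in\mathfrak m^2$ is the potential of a superfiltered deformation $A_W$, a minimal model for the endomorphism algebra of the Koszul matrix factorisation of $W$.*

The algebras $A_W$ were studied earlier by Dyckerhoff [D]. For isomorphisms that ignore the filtration, the best result I know is the following. It is proved using Kontsevich formality.

**Efimov's theorem** [E, Theorems 1.2 and 8.1]. *Let $k$ be a field of characteristic zero and let $W,W'\in\mathfrak m^3$ be polynomials. If $A_W$ and $A_{W'}$ are related by an isomorphism inducing the identity of $\Lambda$, then $W\sim_1W'$.*

In a different direction, the dg singularity category of an *isolated* hypersurface singularity determines its Tjurina algebra. This is due to Hua–Keller [HK] in characteristic zero and to Takashima [T] in positive characteristic. Those results concern the hypersurface rather than the function. We make no isolatedness assumption.

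### 1.3 New results

**Definition.** An *unobstructed deformation* of $\Lambda$ is a minimal $A_\infty$-algebra $A$ with odd elements $v_1,\dots,v_n$ such that:

1. the ordered products $v_{i_1}\cdots v_{i_l}$, for $i_1<\dots<i_l$ and $l\ge0$, form a basis of $A$;
2. $\mu(v(x))=W_A\cdot1$ for some $W_A\in\mathfrak m^2$.

For $d\geq1$, a *weak $d$-equivalence* is an isomorphism $F:A'\to A$ with $F_*v'(x)\equiv v(x)\bmod\mathfrak m^{d+1}$. A weak $0$-equivalence is an isomorphism such that $F^1$ maps the span of the $v_i'$ onto the span of the $v_i$. We write $A\approx_dA'$ if a weak $d$-equivalence exists.

No filtration condition is placed on the higher operations or on the maps $F^j$. Superfiltered deformations are unobstructed, and $d$-equivalences are weak $d$-equivalences.

**Theorem A.** *Let $d\in\{0,1,\dots,\infty\}$.*

1. *Over any $k$, unobstructed deformations with $W_A\sim_dW_{A'}$ satisfy $A\approx_dA'$. In particular, every unobstructed deformation is weakly $\infty$-equivalent to a superfiltered one.*
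2. *If $2\in k^\times$, the converse holds. Thus the potential gives a bijection*
$$\{\text{unobstructed deformations of }\Lambda\}/\!\approx_d\ \longrightarrow\ \mathfrak m^2/\!\sim_d .$$
3. *If $2\notin k^\times$, $n\ge9$ and $d<\infty$, there are polynomials $W,W'\in\mathfrak m^3$ with $A_W\approx_dA_{W'}$ but $W\not\sim_0W'$. Over a field of characteristic $2$, even the algebras $R/(W)$ and $R/(W')$ are not isomorphic.*

We can also drop every condition on the isomorphism. Over a field of characteristic $\ne2$, the splitting lemma writes any $W\in\mathfrak m^2$, up to $\sim_0$, as
$$Q(x_1,\dots,x_r)+U(x_{r+1},\dots,x_n),$$
where $Q$ is a nondegenerate quadratic form and $U$ has order at least $3$.

**Theorem B.** *Let $W,W'\in\mathfrak m^2$.*

1. *Suppose $2\in k^\times$ and $W\in\mathfrak m^3$. Then $A_W\cong A_{W'}$ if and only if $W\sim_0W'$.*
2. *Let $k$ be a field of characteristic $\neq2$, and split $W,W'$ as $Q+U$ and $Q'+U'$. Then $A_W\cong A_{W'}$ if and only if $\mathrm{Cl}(-Q)\cong\mathrm{Cl}(-Q')$ as $\mathbb Z/2$-graded algebras and $U\sim_0U'$. In particular, if $k$ is algebraically closed, then $A_W\cong A_{W'}$ if and only if $W\sim_0W'$.*

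Theorem A(2) is Smith's bijection for a larger class of objects and a larger class of isomorphisms. It also extends Efimov's theorem to all $\mathbb Z[1/2]$-algebras, all $d$, and potentials with a quadratic part. Theorem A(3) shows that the hypothesis on $k$ is optimal.

Part (1) of Theorem A is proved by obstruction theory in §2. The main new argument is in §3. An isomorphism produces a matrix factorisation of $W(x)-W'(y)$, and we study it in midpoint coordinates. The point is that $W'(z+u/2)-W'(z-u/2)$ has no term quadratic in $u$. A degree count then replaces Kontsevich formality. Section 4 deduces Theorems A(2) and B, and §5 gives the counterexamples.

## 2. The potential determines the algebra

A *chart* of a minimal $A_\infty$-algebra $A$ is an odd element $b\in A[[x]]$ such that:

- $b\equiv\sum x_ib_i \bmod \mathfrak m^2$, where the ordered products of the $b_i$ form a basis of $A$;
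- $\mu(b)=W\cdot1$ for some $W$, called the potential of the chart.

**Proposition 2.1.** *Over any $k$, if $b$ and $b'$ are charts of $A$ and $A'$ with the same potential, there is an isomorphism $F:A'\to A$ with $F_*b'=b$.*

The proof adapts an argument sketched in [Sm, §4.1] for superfiltered algebras with $W\in\mathfrak m^3$. It uses two standard facts.

First, an $A_\infty$-structure can be transported along any formal diffeomorphism $G$ [Se1, (1c)]. The result is strictly unital if $G^1=\mathrm{id}$ and the higher $G^j$ are *reduced*, that is, vanish when an input is $1$.

Second, let $C^{j,e}$ be the module of reduced Hochschild cochains of $\Lambda$ of arity $j$ and degree $e$, with differential $\partial:C^{j,e}\to C^{j+1,e}$. The Hochschild–Kostant–Rosenberg map
$$P:C^{j,e}\to \mathrm{Sym}^j(V^\vee)\otimes\Lambda^{j+e}V,\qquad P\sigma=\sigma(v(x),\dots,v(x)),$$
identifies the cohomology with the right-hand side. This holds over every $k$, by the Koszul resolution [Sm, §§4.1, 5.2].

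*Proof.* We first make the charts linear. Put $G^1=\mathrm{id}$. For $j\ge2$ and $i_1\le\dots\le i_j$, let $G^j(b_{i_1},\dots,b_{i_j})$ be the coefficient of $x_{i_1}\cdots x_{i_j}$ in $b$. Let $G^j$ vanish on all other tuples of basis elements. Then $G_*(\sum x_ib_i)=b$. After transporting the structure along $G^{-1}$ and using (1), we may assume $b=v(x)$. Do the same for $b'$.

Identify $A$ and $A'$ with $\Lambda$ using ordered products. The quadratic part of $\mu(v(x))=W\cdot 1$ reads $v(x)^2=-W_2(x)$, where $W_2$ is the quadratic part of $W$. These are the Clifford relations. Hence $\mu^2=\mu'^2$, and this operation is the standard one plus terms of lower degree.

Suppose $j\ge3$ is the least arity with $\nu=\mu^j-\mu'^j\neq0$. Let $\nu_e\in C^{j,e}$ be its component of highest degree. Subtracting the $A_\infty$-relations of arity $j+1$ shows that $\nu$ is a Hochschild cocycle for $\mu^2$. Therefore $\partial\nu_e=0$. The potentials agree, so $P\nu_e=0$. Thus $\nu_e=\partial\sigma$ for some $\sigma\in C^{j-1,e}$. By subtracting a cocycle from $\sigma$, we may arrange that $P\sigma=0$.

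Transport $\mu'$ along the formal diffeomorphism whose only components are $G^1=\mathrm{id}$ and $G^{j-1}=\pm\sigma$. Operations of arity less than $j$ are unchanged. The operation $\mu'^j$ changes by $\pm\partial\sigma$ and terms of degree less than $e$, so the appropriate sign removes $\nu_e$. Since $P\sigma=0$, we have $G_*v(x)=v(x)$. By (1), the potential is unchanged.

Each arity has only finitely many degrees. Repeating this step therefore gives diffeomorphisms whose composites stabilise in every arity. Their limit is the required $F$. ∎

In particular, a minimal $A_\infty$-algebra is isomorphic to a superfiltered deformation if and only if it has a chart.

**Proof of Theorem A(1).** Suppose $W_{A'}=W_A\circ\varphi$. The underlying algebra of $A$ is a Clifford algebra, so the ordered products of any basis of $V$ form a basis of it. Hence $v(\varphi(x))$ is a chart of $A$ with potential $W_{A'}$. Proposition 2.1 gives $F:A'\to A$ with $F_*v'(x)=v(\varphi(x))$, which is a weak $d$-equivalence. For the last assertion, take $A'=A_{W}$ with $W=W_A$. ∎

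**Remark 2.2.** Let $k$ be local, for example a Novikov ring. Consider any $A_\infty$-structure on $\Lambda$ whose product is the wedge product modulo the maximal ideal, and which satisfies $\mu(v(x))=W\cdot 1$ with $W\in\mathfrak m^2$. Products of the $v_i$ give a basis by Nakayama's lemma. Also $\mu^1(v_i)=0$, so $\mu^1=0$ by the Leibniz rule. The algebra is therefore isomorphic to $A_W$.

This applies to a strictly unital Floer model on the cohomology of a torus, at a critical point of its potential, whenever all degree-one classes are weak bounding cochains. (The scalar curvature is discarded.) Monotonicity, which supplies the filtration in [Sm], is not needed.

## 3. A rigidity theorem for matrix factorisations

Let $\mathcal E=\mathrm{End}_k(\Lambda)$. Let $\xi_i$ be wedge product with $v_i$, and let $\theta_i$ be the dual contraction. The ordered monomials $\xi_I\theta_J$ form a basis of $\mathcal E$, and $|I|-|J|$ is an algebra grading. We regard $\Lambda$ as the subalgebra generated by the $\xi_i$, and write $a\cdot\xi=\sum a_i\xi_i$.

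Fix a sign $s=\pm1$, and put $N=n+2$ and $\lambda=N+s$. Assign *weights*
$$\mathrm{wt}(x_i)=\mathrm{wt}(y_i)=N,\qquad \mathrm{wt}(\xi_i)=s,\qquad\mathrm{wt}(\theta_i)=-s .$$
The symbol $O(r)$ denotes a series all of whose monomials have weight at least $r$. This filtration of $\mathcal E[[x,y]]$ is multiplicative and complete.

**Theorem 3.1.** *Suppose $2\in k^\times$ and $W,W'\in\mathfrak m$. Let $D\in\mathcal E[[x,y]]$ be odd, with*
$$D^2=W(x)-W'(y),\qquad D=(x-y)\cdot\xi+O(\lambda+1).$$
*Then $W\sim_1W'$. If moreover $1\le d<\infty$ and $D(z,z)(1)\equiv0\bmod(z)^{d+1}$, then $W\sim_dW'$.*

Since $((x-y)\cdot\xi)^2=0$, we have $D^2=O(2\lambda+1)$. Setting $x=0$ gives $W'=O(2\lambda+1)$. Introduce coordinates $z,u$, also of weight $N$, by
$$x=z+u/2,\qquad y=z-u/2 .$$

### 3.1 The Koszul contraction

On $\mathcal E[[z,u]]$ put $\delta=[u\cdot\xi,-]$. Define
$$\pi X=X|_{u=0}(1)\in\Lambda[[z]].$$
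This is the projection onto the monomials containing no $u$ and no $\theta$. Let $\pi_0X\in k[[z]]$ be its scalar component.

Define a $k[[z]]$-linear operator $h$ on monomials $\xi_Iu^\alpha\theta_J$ as follows. Let $i$ be the least index occurring in $u^\alpha\theta_J$. If $i$ exists and $i\notin J$, put
$$h(\xi_Iu^\alpha\theta_J)=(-1)^{|I|}\,\xi_I\,(u^\alpha/u_i)\,\theta_i\theta_J .$$
Otherwise put $h(\xi_Iu^\alpha\theta_J)=0$.

The operator $\delta$ is a derivation with $\delta\xi_i=0$ and $\delta\theta_i=u_i$. Checking the cases $i\in J$ and $i\notin J$ gives
$$\delta h+h\delta=1-\pi,\qquad h^2=\pi h=h\pi=\pi\delta=0,\qquad h\delta h=h. \tag{2}$$
The operator $\delta$ raises weight by $\lambda$, the operator $h$ lowers it by $\lambda$, and $\pi$ preserves it. Every element of the image of $h$ annihilates $1\in\Lambda$.

### 3.2 Approximate factorisations with no scalar error

Put $Z=W'(z+u/2)-W'(z-u/2)$. This series is odd in $u$, so
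$$Z=Z_1(z)\cdot u+Z_{\ge3},\qquad Z_{\ge3}\in(u)^3. \tag{3}$$
This is the reason for inverting $2$.

Call $\psi\in\Lambda^{\ge3}[[z]]$ *admissible* if it is odd and $\psi=O(\lambda+1)$.

**Lemma 3.2.** *To each admissible $\psi$ one can assign an odd element $D_\psi=u\cdot\xi+O(\lambda+1)$ with the following properties.*

- (a) *The error $\Omega_\psi=D_\psi^2-Z$ satisfies $h\Omega_\psi=0$ and $\pi_0\Omega_\psi=0$.*
- (b) *If $\chi$ is admissible and $\chi=O(r)$ for an integer $r$, then $D_{\psi+\chi}=D_\psi+\chi+O(r+1)$.*
- (c) *If $\psi\equiv0\bmod(z)^{d+1}$, then $\pi D_\psi\equiv0\bmod(z)^{d+1}$.*

*Proof.* Adjoin central variables $c_1,\dots,c_n$ of weight $\lambda+s+\frac12>0$, so that $c\cdot\theta$ has weight $\lambda+\frac12$. At the end we will substitute $c=Z_1(z)$. Extend $\delta,\pi,\pi_0,h$ linearly in $c$.

Define a $k[[z]]$-linear map $\rho$ on $k[[z,c]]$ by $\rho(1)=0$ and $\rho(c^\alpha)=(c^\alpha/c_i)\xi_i$, where $i$ is the least index occurring in $c^\alpha$. It lowers weight by $\lambda+\frac12$, and
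$$\rho(f)=a\cdot\xi\quad\Longrightarrow\quad c\cdot a=f-f|_{c=0}. \tag{4}$$

**A fixed point.** For odd $Y=O(\lambda+1)$ in $\mathcal E[[z,u,c]]$, put
$$G(Y)=Z_{\ge3}-[c\cdot\theta,Y]-Y^2,\qquad T_\psi(Y)=\psi+hG(Y)-\rho\pi_0(Y^2).$$
Then $T_\psi(Y)$ is odd and is $O(\lambda+1)$. Moreover,
$$Y-Y'=O(r)\quad\Longrightarrow\quad T_\psi(Y)-T_\psi(Y')=O(r+\tfrac12). \tag{5}$$
So $T_\psi$ has a unique fixed point $Y=Y_\psi=\lim_jT_\psi^j(0)$.

**A second grading.** Define the *charge* by
$$\mathrm{ch}(z_i)=0,\quad \mathrm{ch}(u_i)=2,\quad\mathrm{ch}(c_i)=4,\quad\mathrm{ch}(\xi_i)=1,\quad\mathrm{ch}(\theta_i)=-1 .$$
(On $u$ and $\xi$ this is the grading adapted to cubic potentials in [Se2, E].) Both $h$ and $\rho$ lower charge by $3$. The elements $\psi$ and $c\cdot\theta$ have charge at least $3$. By (3), $Z_{\ge3}$ has charge at least $6$.

Therefore $T_\psi$ preserves the set of elements of charge at least $3$, and $Y$ lies in this set. So $\pi_0(Y^2)\in k[[z,c]]$ has charge at least $6$. Since $z$ has charge $0$, we obtain
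$$\pi_0(Y^2)|_{c=0}=0. \tag{6}$$

**The error.** Put $\widetilde D=u\cdot\xi+c\cdot\theta+Y$. Then
$$\widetilde\Omega:=\widetilde D^2-c\cdot u-Z_{\ge3}=\delta Y-G(Y).$$
The fixed point equation gives $\delta Y=\delta hG(Y)$. By (2), $h\widetilde\Omega=0$.

Next write $\rho\pi_0(Y^2)=a\cdot\xi$. Then $\pi Y=\psi-a\cdot\xi$. Since $c\cdot\theta$ annihilates $1$, it follows that $\pi_0[c\cdot\theta,Y]=-c\cdot a$. By (4) and (6),
$$\pi_0\widetilde\Omega=-c\cdot a+\pi_0(Y^2)=0 .$$

**Substitution.** Since $Z=O(2\lambda+1)$, we have $Z_1=O(\lambda+s+1)$. So the substitution $c=Z_1(z)$ converges and does not lower weights. It commutes with $h$, $\pi$ and $\pi_0$. Let $D_\psi$ be the image of $\widetilde D$. Then $D_\psi=u\cdot\xi+O(\lambda+1)$, and (a) holds.

For (b), note that
$$Y_{\psi+\chi}-Y_\psi=\chi+T_\psi(Y_{\psi+\chi})-T_\psi(Y_\psi).$$
By (5), this difference is $O(r)$, and hence equals $\chi+O(r+\frac12)$. After the substitution all weights are integers, so (b) follows.

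For (c), work modulo $(z)^{d+1}$, so that $\psi=0$. If $Y(1)=0$, then $\pi_0(Y^2)=0$, so $T_0(Y)=hG(Y)$ also annihilates $1$. Iterating from $0$ gives $Y_\psi(1)=0$. Hence $\pi D_\psi=0$. ∎

### 3.3 Proof of Theorem 3.1

For each integer $r\ge\lambda+1$ we construct a change of variables $\varphi_r\equiv\mathrm{id}\bmod\mathfrak m^2$, an odd element $D^{(r)}$, and an admissible $\psi_r$, such that
$$(D^{(r)})^2=W(\varphi_r(x))-W'(y),\qquad D^{(r)}=D_{\psi_r}+O(r). \tag{7}$$
For $r=\lambda+1$, take $\mathrm{id}$, $D$ and $0$.

Given the data at stage $r$, put
$$\psi=\psi_r,\qquad f=W\circ\varphi_r-W',\qquad \Delta=D^{(r)}-D_\psi=O(r).$$
Since $(D^{(r)})^2=Z+f(x)$, we have
$$f(x)-\Omega_\psi=[D_\psi,\Delta]+\Delta^2=\delta\Delta+O(r+\lambda+1). \tag{8}$$
Apply $\pi_0$ to (8). Lemma 3.2(a) gives $f(z)=O(r+\lambda+1)$. As $z$ and $x$ have the same weight,
$$f(x)=O(r+\lambda+1). \tag{9}$$
Now apply $h$ to (8). By (9) and Lemma 3.2(a),
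$$h\delta\Delta=O(r+1). \tag{10}$$

Write $\pi\Delta=\alpha(z)\cdot\xi+\chi$ with $\chi\in\Lambda^{\ge3}[[z]]$. Then $\chi=O(r)$ is admissible. Also $\alpha=O(r-s)$ with $r-s>N$, so $\alpha$ vanishes to order at least $2$. Put
$$\Delta'=\Delta-\alpha(x)\cdot\xi-\chi,\qquad\gamma=h\Delta'=O(r-\lambda).$$
We have $\pi\Delta'=0$ and $\delta\Delta'=\delta\Delta$. So (2) and (10) give
$$\Delta'=\delta\gamma+O(r+1). \tag{11}$$

The element $\gamma$ is even and of positive weight, so $g=1+\gamma$ is invertible. Define
$$\widehat D=D^{(r)}(x-\alpha(x),y),\qquad D^{(r+1)}=g\widehat Dg^{-1},$$
$$\varphi_{r+1}(x)=\varphi_r(x-\alpha(x)),\qquad \psi_{r+1}=\psi+\chi .$$
The first equation of (7) then holds at stage $r+1$.

The substitution $x\mapsto x-\alpha(x)$ changes a series that is $O(w)$ by $O(w+r-\lambda)$. Hence
$$\widehat D=D^{(r)}-\alpha(x)\cdot\xi+O(r+1).$$
Conjugation by $g$ changes $\widehat D$ by $-\delta\gamma+O(r+1)$. Using (11) and Lemma 3.2(b),
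$$\begin{aligned}D^{(r+1)}&=D_\psi+\Delta-\alpha(x)\cdot\xi-\Delta'+O(r+1)\\&=D_\psi+\chi+O(r+1)\\&=D_{\psi_{r+1}}+O(r+1).\end{aligned}$$
This completes the induction.

The corrections $\alpha$ tend to zero, so the $\varphi_r$ converge to some $\varphi\equiv\mathrm{id}\bmod\mathfrak m^2$. By (9), $W\circ\varphi=W'$.

For the last assertion, take congruences modulo $(z)^{d+1}$. We show inductively that $\pi D^{(r)}\equiv0$ and $\psi_r\equiv0$. At the first stage this is the hypothesis. If it holds at stage $r$, Lemma 3.2(c) gives $\pi\Delta\equiv0$. So $\alpha\equiv0$ and $\chi\equiv0$, and therefore $\psi_{r+1}\equiv 0$ and $\pi\widehat D\equiv0$. Since $\gamma(1)=0$, we have $g^{-1}(1)=1$. Thus
$$\pi D^{(r+1)}=g|_{u=0}(\pi\widehat D)\equiv0 .$$
Every correction $\alpha$ therefore vanishes to order at least $d+1$, and $\varphi\equiv\mathrm{id}\bmod\mathfrak m^{d+1}$. ∎

## 4. The algebra determines the potential

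In this section $2\in k^\times$. Let $F:A'\to A$ be any isomorphism between unobstructed deformations with potentials $W'$ and $W$. Put $b(y)=F_*v'(y)$, and let $\ell(y)$ be its linear part. By (1), $\mu(b(y))=W'(y)\cdot1$.

Identify $A$ with $\Lambda$ by ordered products, and define
$$m(a)=\sum_{i,j\geq 0}\mu^{i+j+1}(\underbrace{v(x),\dots,v(x)}_i,a,\underbrace{b(y),\dots,b(y)}_j),\qquad D(a)=(-1)^{|a|}m(a).$$
This is the twisted differential of [FOOO], used as a matrix factorisation in [CHL, CL].

Sum the $A_\infty$-relations over the same strings of inputs. Strict unitality leaves
$$m(m(a))+W'(y)\,\mu^2(a,1)+(-1)^{|a|-1}W(x)\,\mu^2(1,a)=0 .$$
Since $D^2=-m^2$, and by strict unitality again, we get
$$D^2=W'(y)-W(x),\qquad D(1)=v(x)-b(y). \tag{12}$$
The operator $D$ has no constant term, and its linear part is
$$a\longmapsto v(x)\,a-(-1)^{|a|}a\,\ell(y). \tag{13}$$
Its terms of order at least $2$ have weight at least $2N-n=N+2$. This is at least $\lambda+1$ for either choice of $s$. So to apply Theorem 3.1 to $-W$ and $-W'$, we only need to examine (13).

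**Proof of Theorem A(2).** Let $F$ be a weak $d$-equivalence. If $d=\infty$, then $W=W'$ by (1).

Suppose $1\le d<\infty$, so that $\ell(y)=v(y)$. The Clifford product is the wedge product plus terms of lower degree. Hence (13) equals $(x-y)\cdot\xi$ plus operators of degree at most $-1$ with linear coefficients. For $s=-1$, these extra terms have weight at least $N+1\geq\lambda+1$. By (12), $D(z,z)(1)\equiv0\bmod(z)^{d+1}$. Theorem 3.1 gives $W\sim_dW'$.

If $d=0$, an invertible linear substitution in $y$ makes $\ell(y)=v(y)$. The same argument then gives $W\sim_0W'$.

So the map in the theorem is well defined. It is injective by part (1), and surjective because the algebras $A_W$ exist. ∎

**Proof of Theorem B(1).** One direction is Theorem A(1). For the other, let $F:A_{W'}\to A_W$ be any isomorphism. Since $W\in\mathfrak m^3$, the underlying algebra of $A_W$ is $\Lambda$.

The odd elements $F^1(v_i')$ generate $\Lambda$. So their components in $V$ span $V$, and hence form a basis. After an invertible linear substitution in $y$, we may therefore assume that $\ell(y)-v(y)$ has coefficients in $\Lambda^{\ge3}$.

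Now (13) is wedge product with $v(x)-\ell(y)$. For $s=+1$, it equals $(x-y)\cdot\xi+O(N+3)$. Theorem 3.1 gives $W\sim_0W'$. ∎

**Proof of Theorem B(2).** Let $C=\mathrm{Cl}(-Q)$, with generators $e_1,\dots,e_r$. The graded tensor product $C\otimes A_U$ is a minimal $A_\infty$-algebra. Its operations of arity at least $3$ vanish when an input lies in $C\otimes1$. Hence
$$\sum_{i\le r}x_i\,e_i\otimes1+\sum_{i>r}x_i\,1\otimes v_i$$
is a chart with potential $Q+U$. By §2, $A_W\cong C\otimes A_U$. Likewise $A_{W'}\cong C'\otimes A_{U'}$. This proves sufficiency.

Conversely, suppose $C\otimes A_U\cong C'\otimes A_{U'}$. A nondegenerate Clifford algebra is graded central simple, and $C^{\mathrm{op}}\otimes C\cong M:=\mathrm{End}_k(C)$ as graded algebras [L, Chapters IV–V]. In particular, $C$ is the quotient of the underlying algebra of $C\otimes A_U$ by its largest nilpotent graded ideal. So $C\cong C'$ and $r=r'$. Tensoring with $C^{\mathrm{op}}$ gives an isomorphism
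$$F:M\otimes A_{U'}\to M\otimes A_U .$$

We use the following standard fact [Se1, §4]. Over a field, an even idempotent in the cohomology of an $A_\infty$-algebra cuts out a summand of the free module. The quasi-isomorphism type of the endomorphism algebra of this summand depends only on the conjugacy class of the idempotent, and is preserved by $A_\infty$-isomorphisms.

Let $e\in M$ be an even idempotent of rank one. The idempotent $e\otimes1$ in $M\otimes A_{U'}$ gives the endomorphism algebra $eMe\otimes A_{U'}=A_{U'}$. It is primitive among even idempotents, so $F^1(e\otimes1)$ is too. Idempotents that agree modulo a nilpotent ideal are conjugate. So $F^1(e\otimes1)$ is conjugate, by an even unit, to $e'\otimes1$ for an even idempotent $e'\in M$. By primitivity, $e'$ has rank one, so it gives the endomorphism algebra $A_U$.

Thus $A_U$ and $A_{U'}$ are quasi-isomorphic. They are minimal, hence isomorphic, and the isomorphism can be taken strictly unital [Se1, (2a)]. Part (1) gives $U\sim_0U'$.

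Finally, over an algebraically closed field $Q$ is determined up to linear substitution by its rank. ∎

The Clifford algebra cannot in general be replaced by the quadratic form in Theorem B(2). Over $\mathbb R$, the two definite forms of rank $4$ have isomorphic graded Clifford algebras, via $e_i\mapsto e_i\,e_1e_2e_3e_4$.

## 5. Counterexamples when $2$ is not invertible

We prove Theorem A(3). A weak $1$-equivalence is a weak $0$-equivalence, so we may assume $d\ge1$. In the nine variables $\tau_0,\dots,\tau_3,x_1,x_2,x_3,p,q$, put
$$W=\tau_1x_1^2+\tau_2x_2^2+\tau_3x_3^2+2\tau_0pq,\qquad W'=W-\tau_0^2\tau_1\tau_2\tau_3\,p^{2d+2}.$$
We write $W(t)$ and $W'(t)$ for the results of replacing $\tau$ by new variables $t=(t_0,\dots,t_3)$.

**Step 1: a Clifford identity.** Let $C$ be the Clifford algebra over $k[t]$ on odd generators $e_1,e_2,e_3,e_+,e_-$, with
$$e_i^2=t_i\ \ (i=1,2,3),\qquad e_\pm^2=0,\qquad e_+e_-+e_-e_+=2t_0,$$
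and with all other pairs anticommuting. It is free over $k[t]$ on the ordered monomials. Put
$$a_0=\sum_{i=1}^3x_ie_i,\qquad a=a_0+pe_++qe_-,\qquad\omega=e_1e_2e_3,$$
$$\kappa=a_0\omega,\qquad \eta=t_0p\,\omega-\kappa e_- .$$
Then $a^2=W(t)$ and $\omega^2=-t_1t_2t_3$.

The odd element $\omega$ commutes with $e_1,e_2,e_3$ and anticommutes with $e_\pm$. The even element $\kappa$ commutes with $a$, $\omega$ and $e_-$. It follows that
$$a\eta+\eta a=t_0p\cdot2\kappa-\kappa\cdot2t_0p=0,\qquad\eta^2=-t_0^2t_1t_2t_3\,p^2 .$$
So the odd element $a'=a+p^d\eta$ satisfies
$$a'^2=W'(t),\qquad a'\equiv a\bmod(x,p,q)^{d+1}.$$

**Step 2: two Maurer–Cartan elements in one dg algebra.** Let
$$B=\mathrm{End}_k(\Lambda k^4)\otimes_k C$$
be the graded tensor product, with operators $\xi_i,\theta_i$ ($0\le i\le3$) in the first factor. Give it the differential $[t\cdot\xi,-]$.

By telescoping in the $t$ variables, write
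$$W(t)-W(-\tau)=(t+\tau)\cdot g,\qquad W'(t)-W'(-\tau)=(t+\tau)\cdot g',$$
where $g=(2pq,x_1^2,x_2^2,x_3^2)$ and $g'-g$ is divisible by $p^{2d+2}$. In $B[\tau,x,p,q]$, put
$$\beta=\tau\cdot\xi-g\cdot\theta+a,\qquad\beta'=\tau\cdot\xi-g'\cdot\theta+a' .$$
These agree modulo $\mathfrak m^{d+1}$, where $\mathfrak m=(\tau,x,p,q)$. Both have linear part $\tau\cdot\xi+a$.

Since $W$ is odd in $\tau$,
$$\mu(\beta)=-(t\cdot\xi+\beta)^2=(t+\tau)\cdot g-W(t)=-W(-\tau)=W .$$
The polynomial $W'$ is also odd in $\tau$, so the same calculation gives $\mu(\beta')=W'$.

**Step 3: passage to a minimal model.** As a complex, $B$ is a direct sum of copies of the Koszul complex of §3.1, with $t$ in place of $u$. So (2) contracts $B$ onto the $k$-span $A$ of the ordered products of the nine cocycles $\xi_0,\dots,\xi_3,e_1,e_2,e_3,e_\pm$.

Homotopy transfer [M] gives a minimal $A_\infty$-structure on $A$, whose product is that of $H(B)$, and a morphism $\Pi:B\to A$ with $\Pi^1=\pi$. Both are strictly unital, because $\pi(1)=1$ and $h^2=\pi h=h\pi=0$; see [Sm, §2.6].

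By (1), $\Pi_*\beta$ and $\Pi_*\beta'$ are charts of $A$ with potentials $W$ and $W'$. They agree modulo $\mathfrak m^{d+1}$. Proposition 2.1 gives isomorphisms $F:A_W\to A$ and $F':A_{W'}\to A$ carrying the standard linear charts to these two charts. Therefore $F^{-1}F'$ is a weak $d$-equivalence.

**Step 4: the potentials are inequivalent.** Since $2\notin k^\times$, the ring $k$ has a residue field of characteristic $2$. A change of variables over $k$ induces one over this field. So we may assume that $k$ is a field of characteristic $2$.

A change of variables taking $W$ to $W'$ identifies their Tjurina ideals $(W,\partial W)$ and $(W',\partial W')$. More generally, any $k$-algebra isomorphism $R/(W)\cong R/(W')$ lifts to a change of variables identifying these ideals.

The Tjurina ideal of $W$ is $(x_1^2,x_2^2,x_3^2)$, which is stable under all derivations. The Tjurina ideal of $W'$ is contained in $(x_1,x_2,x_3,\tau_1,\tau_2)$. It therefore does not contain
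$$\partial_{\tau_2}\partial_{\tau_1}W'=\tau_0^2\tau_3\,p^{2d+2},$$
so it is not stable under $\partial_{\tau_2}$. Hence $W\not\sim_0W'$ and $R/(W)\not\cong R/(W')$.

For $n>9$, adjoin to $C$ further anticommuting generators of square zero, and add the corresponding linear terms to $a$. All four steps are unchanged. ∎

These examples have non-isolated singularities. I do not know whether reconstruction holds for all isolated singularities in characteristic $2$.
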